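\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the asymptotics of the instability tongues\\
for the Hill equation driven by a nonlinear oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Marchionna and Panizzi proved that, when the coefficient of a Hill equation is
an analytic function of a conservative oscillation of small amplitude $q$, the
$N$-th instability tongue has length $L_N(q)=C_Nq^N+O(q^{N+1})$. We derive this
theorem from one integration by parts and one triangular system of $N-1$ linear
equations. No perturbation series is used, and $N+1$ continuous derivatives can
replace analyticity. The same method gives their characterization of the
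generalized Mathieu equations, and a linear recursion for $C_N$.
\end{abstract}

\noindent{\em Keywords}: Hill equation, instability tongues, nonlinear
oscillator, products of eigenfunctions

\noindent{\em Mathematics Subject Classification}: Primary: 34B30; Secondary:
34L15, 34C15

\section{Introduction}

This paper is concerned with the family of Hill equations
\begin{equation}\label{hill}
z''(t)+\bigl(\beta+g(u(t,q))\bigr)z(t)=0,
\end{equation}
driven by the nonlinear oscillator
\begin{equation}\label{osc}
u''+4u+f(u)=0,\qquad u(0)=q,\quad u'(0)=0 .
\end{equation}
Here $f$ and $g$ are real functions defined near $0$, and $f(x)=O(x^2)$. For
small $q\ne0$ the motion $u$ is periodic, and we call $T=T(q)$ its least period.

Regard \eqref{hill} as an equation of period $T$. Since its coefficient is even,
the $N$-th instability interval ($N\ge1$) has one endpoint $\beta_N^+(q)$ with an
even eigenfunction, and one endpoint $\beta_N^-(q)$ with an odd eigenfunction. As
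$q$ varies, this interval sweeps out the $N$-th \emph{instability tongue}. The
problem is to find how fast the signed length
\[
L_N(q)=\beta_N^+(q)-\beta_N^-(q)
\]
tends to zero with $q$. A translation of $\beta$ leaves $L_N$ unchanged, so we
always take $g(0)=0$.

The choice $f=0$, $g(x)=x$ gives the Mathieu equation, for which $L_N$ has
exactly the order $q^N$. This case, and that of a trigonometric polynomial
multiplied by $q$, were treated by Levy and Keller \cite{LK} and by Arnold
\cite{A}; see \cite{Vol,DM} for further developments, and \cite{An} for recent
work on the limit $N\to\infty$. Motivated by the torsional instability of
suspension bridges, Marchionna and Panizzi \cite[Th.~1.1]{MP} proved the
following theorem for real analytic $f$ and $g$.

\begin{theorem}\label{main}
Let $N\ge1$, and let $f$, $g$ be of class $C^{N+1}$ near the origin, with
$f(x)=O(x^2)$. Then there is a constant $C_N$, which may be zero, such that
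\begin{equation}\tag{A}\label{A}
L_N(q)=C_Nq^N+O(q^{N+1})\qquad\text{as }q\to0 .
\end{equation}
In particular, for real analytic $f$ and $g$, \eqref{A} holds for every $N$.
\end{theorem}

They deduced it from a second result \cite[Th.~1.2]{MP}, which describes what
they call the \emph{generalized Mathieu equations}.

\begin{theorem}\label{char}
Let $G(t,q)=\sum_{n\ge1}q^nG_n(t)$ converge in $L^\infty$ for small $q$, the
functions $G_n$ being real, even and $\pi$-periodic. The tongues of
$z''+(\beta+G(t,q))z=0$ satisfy \eqref{A} for every $N$ if and only if, for
every $n$,
\begin{equation}\label{degree}
G_n\in\operatorname{span}\{1,\cos2t,\dots,\cos2nt\}.
\end{equation}
\end{theorem}

The proof in \cite{MP}, the only one we know of, expands the eigenvalues and
eigenfunctions in powers of $q$ by the Rellich--Kato theorem. Following
\cite{LK}, it then tracks their Fourier coefficients through a recursion in two
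indices, by means of three lemmas on supports and domains of dependence. To reach
Theorem \ref{main}, it rescales time and analyzes the Poincar\'e--Lindstedt
series of $u$ to all orders.

Our proof of Theorem \ref{main} needs none of these steps, and does not pass
through Theorem \ref{char}. We write $L_N$ exactly as a quotient of two integrals
which contain an arbitrary periodic test function. A suitable polynomial in $u$,
taken as the test function, makes the integrand of the numerator $O(q^N)$ at
every point. It is then enough to know the leading terms of $u$, of the period,
and of the eigenvalues and eigenfunctions.

The tools are classical. The third order equation for a product of two solutions,
and its transformation to an algebraic variable, were used by Hermite for the
Lam\'e equation and by Lindemann for the Mathieu equation
\cite[\S\S\,23.7, 19.5]{WW}. The same third order operator appears in the Lenard
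recursion and in the theory of finite gap potentials \cite{Lax}. Our identity is
an off-diagonal hypervirial relation (cf.\ \cite{Hi}), and diagonal relations of
this kind have long been used to avoid expanding eigenfunctions \cite{SD}. What we
add is the observation that a truncated solution of the Hermite--Lindemann
equation, inserted in this identity, proves \eqref{A}.

The paper is arranged as follows. The identity is established in Section
\ref{sec:id}, and Theorem \ref{main} in Section \ref{sec:main}. The remaining
parts are complements: Section \ref{sec:mathieu} obtains both directions of
Theorem \ref{char} from the same identity, and Appendix \ref{app} computes $C_N$.

\section{An identity for the length of the tongues}\label{sec:id}

We fix $N\ge1$ and omit it from the notation for $\beta^\pm_N$ and $L_N$. In this
section we consider any Hill equation $z''+(\beta+Q(t,q))z=0$ whose coefficient
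is real, even and $T$-periodic in $t$, with
\begin{equation}\label{small}
T=\pi+O(q),\qquad \|Q\|_\infty=O(q).
\end{equation}
All estimates on functions of $t$ are uniform on $[0,2\pi]$.

We recall the standard description of the endpoints for an even coefficient (see
\cite[ch.~1--2]{MW}, \cite[ch.~1--2]{BES}). The number $\beta^+$ is the Neumann
eigenvalue on $[0,T]$ of index $N$, counting from $0$, and $\beta^-$ is the
Dirichlet eigenvalue of index $N$, counting from $1$. The corresponding solutions
satisfy $z_\pm(t+T)=(-1)^Nz_\pm(t)$.

By the min--max principle $|\beta^\pm-(N\pi/T)^2|\le\|Q\|_\infty$, so that
$\beta^\pm=N^2+O(q)$. We normalize the initial data as $(z_+,z_+')(0)=(1,0)$ and
$(z_-,z_-')(0)=(0,N)$. Since $\beta^\pm+Q=N^2+O(q)$, Gronwall's inequality gives
$z_+=\cos Nt+O(q)$ and $z_-=\sin Nt+O(q)$ in the $C^1$ norm. Therefore the
$T$-periodic functions
\[
p=z_+z_-,\qquad W=z_+z_-'-z_+'z_-
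\]
satisfy
\begin{equation}\label{pW}
p=\tfrac12\sin2Nt+O(q)\ \text{ in }C^1,\qquad W=N+O(q).
\end{equation}

Let $b=\frac12(\beta^++\beta^-)=N^2+O(q)$ be the midpoint of the interval, and
set
\[
P=b+Q,\qquad M\rho=\rho'''+4P\rho'+2P'\rho .
\]

\begin{lemma}\label{identity}
If $Q$ is of class $C^1$ in $t$, then for every $T$-periodic function
$\rho\in C^3$,
\begin{equation}\label{id}
L\int_0^T\rho\,W\,dt=\int_0^Tp\,M\rho\,dt .
\end{equation}
\end{lemma}

\begin{proof}
From $z_\pm''=-(P\pm L/2)z_\pm$ we get
\begin{equation}\label{two}
p''+2Pp=2z_+'z_-',\qquad (2z_+'z_-')'=-2Pp'-LW .
\end{equation}
Differentiating the first relation and using the second, we find $Mp=-LW$. Hence
\[
p\,M\rho-L\rho W=p\,M\rho+\rho\,Mp=(p\rho''-p'\rho'+p''\rho+4Pp\rho)',
\]
and the right-hand side has zero integral over a period.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We first check that $Q=g(u)$ satisfies \eqref{small}. We then construct a test
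function $\rho=1+O(q)$ with $M\rho=O(q^N)$, and insert it in \eqref{id}.

\subsection{The solution of equation \eqref{osc}}

Let $V(x)=4x^2+2\int_0^xf(s)\,ds$. Conservation of energy, equation \eqref{osc}
and its derivative read
\begin{equation}\label{energy}
(u')^2=V(q)-V(u),\qquad u''=-\tfrac12V'(u),\qquad u'''=-\tfrac12V''(u)\,u' .
\end{equation}
As $V$ has a nondegenerate minimum at $0$, the orbit is a simple closed curve
around the origin, on which $u,u'=O(q)$. Thus $u''+4u=O(q^2)$, and variation of
constants yields
\begin{equation}\label{u}
u=q\cos2t+O(q^2)\quad\text{in }C^1 .
\end{equation}
The polar angle of the point $(2u,-u')$ has derivative
$2+2uf(u)/(4u^2+(u')^2)=2+O(q)$, and it increases by $2\pi$ in one period.
Hence $T=\pi+O(q)$. Since $u$ is even and $g(u)=O(q)$, Section \ref{sec:id}
applies.

\subsection{The test function}

We look for $\rho$ in the form $R(u(t))$, where $R(x)$ is a polynomial; such a
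function is automatically $T$-periodic. We have
$\rho'''=R'''(u)(u')^3+3R''(u)u'u''+R'(u)u'''$, so that \eqref{energy} gives
\begin{equation}\label{chain}
M\rho=u'\cdot(A_qR)(u),
\end{equation}
where $A_q$ is the following linear operator in the variable $x$:
\[
A_qR=\bigl(V(q)-V\bigr)R'''-\tfrac32V'R''-\tfrac12V''R'+4(b+g)R'+2g'R .
\]

The parameter $q$ enters $A_q$ only through the two numbers $V(q)=O(q^2)$ and
$b=N^2+O(q)$. Let $A_0$ be the operator in which they are replaced by $0$ and
$N^2$. Since $V=4x^2+O(x^3)$, $V'=8x+O(x^2)$, $V''=8+O(x)$ and $g=O(x)$, for
$j\ge1$ we have
\begin{equation}\label{diag}
\begin{aligned}
A_0x^j&=4j\bigl[-(j-1)(j-2)-3(j-1)-1+N^2\bigr]x^{j-1}+O(x^j)\\
&=4j(N^2-j^2)\,x^{j-1}+O(x^j).
\end{aligned}
\end{equation}
The factor $N^2-j^2$ first vanishes at $j=N$. This is the reason for the exponent
in \eqref{A}.

\begin{lemma}\label{poly}
There are a constant $c$ and, for small $q$, polynomials
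$R_q(x)=1+\sum_{j=1}^{N-1}r_j(q)x^j$ with bounded coefficients, such that
\[
(A_qR_q)(x)=\bigl(c+O(q)\bigr)x^{N-1}+O(x^N)\qquad\text{as }x\to0,
\]
the last remainder being uniform in $q$.
\end{lemma}

\begin{proof}
We ask that the Taylor coefficients of $A_qR_q$ of orders $0,\dots,N-2$ vanish.
This is a system of $N-1$ linear equations for $r_1,\dots,r_{N-1}$ (empty if
$N=1$). For $A_0$ its matrix is triangular by \eqref{diag}, with nonzero diagonal
entries $4j(N^2-j^2)$, $1\le j\le N-1$. Passing from $A_0$ to $A_q$ changes the
matrix and the right-hand side by $O(q)$. Hence the system is solvable for small
$q$, and $r_j(q)=r_j(0)+O(q)$.

It follows that the coefficient of $x^{N-1}$ in $A_qR_q$ is $c+O(q)$, where $c$
is the same coefficient in $A_0R_0$. Finally, as $f,g\in C^{N+1}$, the $N$-th
derivative of $A_qR_q$ is bounded near $x=0$ uniformly in $q$, and Taylor's
formula gives the remainder.
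\end{proof}

\subsection{Conclusion of the proof}

Take $\rho=R_q(u)=1+O(q)$. By \eqref{chain}, Lemma \ref{poly} and \eqref{u},
\[
M\rho=c\,u^{N-1}u'+O(q^{N+1})=\frac{c\,q^N}{N}\,(\cos^N2t)'+O(q^{N+1}).
\]
We insert this in \eqref{id}, and use \eqref{pW} and $T=\pi+O(q)$:
\[
\bigl(N\pi+O(q)\bigr)L
=\frac{c\,q^N}{2N}\int_0^\pi\sin2Nt\;(\cos^N2t)'\,dt+O(q^{N+1}).
\]
The integral equals $-2N\int_0^\pi\cos2Nt\,\cos^N2t\,dt=-2N\pi\,2^{-N}$. This
proves \eqref{A}, with
\begin{equation}\label{CN}
C_N=-\frac{c}{2^NN}.
\end{equation}
\hfill$\square$

\section{The generalized Mathieu equation}\label{sec:mathieu}

Here $Q=G$ is as in Theorem \ref{char}, and $T=\pi$. For $k\ge1$ we write
$G_{k,n}=\frac2\pi\int_0^\pi G_n\cos2kt\,dt$. Both directions of the theorem
follow from a single lemma.

\begin{lemma}\label{step}
Let $1\le m\le N$, and assume \eqref{degree} for all $n<m$. Then
\[
L_N(q)=(\sigma-G_{N,m})\,q^m+O(q^{m+1}),
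\]
where $\sigma$ is a constant which vanishes if $m<N$.
\end{lemma}

\begin{proof}
Since $G$ is only bounded, we need \eqref{id} in a form that does not contain
$P'$. The relations \eqref{two} still hold almost everywhere. They show that the
absolutely continuous periodic function $p\rho''-p'\rho'+2z_+'z_-'\rho$ has
derivative $p\rho'''+2P(p\rho'-p'\rho)-L\rho W$. Put $\hat G=\sum_{n<m}q^nG_n$,
and let $\hat M$ be the operator $M$ with the smooth function $b+\hat G$ in place
of $P$. Integrating over a period, and then by parts in the terms containing
$b+\hat G$, we obtain
\begin{equation}\label{weak}
L\int_0^\pi\rho\,W\,dt=\int_0^\pi p\,\hat M\rho\,dt
+2\int_0^\pi(G-\hat G)(p\rho'-p'\rho)\,dt .
\end{equation}

We take $\rho=\sum_{n=0}^{m-1}q^n\rho_n$. Here $\rho_0=1$ and, with $b$ treated
as an independent parameter near $N^2$, we require $\rho_n'''+4b\rho_n'=-S_n$ for
$1\le n<m$, where
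\[
S_n=\sum_{s=1}^{\min(n,m-1)}\bigl(4G_s\rho_{n-s}'+2G_s'\rho_{n-s}\bigr),
\qquad 1\le n\le m .
\]
The operator $\partial_t^3+4b\,\partial_t$ sends $\cos2kt$ to
$8k(k^2-b)\sin2kt$, and this factor is nonzero for $1\le k<N$. By induction,
$S_n$ is a combination of $\sin2t,\dots,\sin2nt$, and for $n<m$ we can choose
$\rho_n$ as a combination of $\cos2t,\dots,\cos2nt$. All the coefficients are
rational functions of $b$, regular at $N^2$. As $b=N^2+O(q)$, we get
\[
\rho=1+O(q)\ \text{ in }C^1,\qquad \hat M\rho=q^mS_m|_{b=N^2}+O(q^{m+1}).
\]
By \eqref{pW}, formula \eqref{weak} becomes
\[
\bigl(N\pi+O(q)\bigr)L=N\pi(\sigma-G_{N,m})\,q^m+O(q^{m+1}),
\]
with $\sigma=\frac1{2N\pi}\int_0^\pi S_m|_{b=N^2}\,\sin2Nt\,dt$. This integral
vanishes when $m<N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
\emph{Direct problem.} If \eqref{degree} holds for every $n$, then \eqref{A} is
Lemma \ref{step} with $m=N$.

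\emph{Inverse problem.} Suppose that \eqref{A} holds for every $N$, and that
\eqref{degree} is known for $n<m$ (no condition if $m=1$). For each $N>m$ the
lemma gives $L_N(q)=-G_{N,m}q^m+O(q^{m+1})$, and \eqref{A} forces $G_{N,m}=0$.
Since $G_m$ is even, this is \eqref{degree} for $n=m$, and we conclude by
induction.
\end{proof}

\appendix

\section{A linear recursion for $C_N$}\label{app}

In \cite[Appendix A]{MP} the constant $C_N$ is reached through a nonlinear
recursion, a composition of power series, and a further linear recursion. Writing
out the system of Lemma \ref{poly} gives it directly in terms of $f$ and $g$.

\begin{proposition}
Let $\alpha_k=f^{(k)}(0)/k!$ and $\gamma_k=g^{(k)}(0)/k!$, and set
\[
a_{n,j}=(n+j)\left(2\gamma_{n-j}-\frac{nj}{n-j+2}\,\alpha_{n-j+1}\right),
\qquad 0\le j<n\le N .
\]
Define $r_0=1$ and
\[
r_n=-\frac1{4n(N^2-n^2)}\sum_{j=0}^{n-1}a_{n,j}r_j,\qquad 1\le n<N .
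\]
Then
\[
C_N=-\frac1{2^NN}\sum_{j=0}^{N-1}a_{N,j}r_j .
\]
\end{proposition}

\begin{proof}
Let $s=n-j\ge1$. The monomial $vx^{s+2}$ of $V$, where $v=2\alpha_{s+1}/(s+2)$,
contributes to the coefficient of $x^{n-1}$ in $A_0x^j$ the amount
\[
-vj\Bigl[(j-1)(j-2)+\tfrac32(s+2)(j-1)+\tfrac12(s+2)(s+1)\Bigr]
=-\tfrac12v\,nj(n+j).
\]
The monomial $\gamma_sx^s$ of $g$ contributes $(4j+2s)\gamma_s=2(n+j)\gamma_s$.
The sum of the two is $a_{n,j}$. By \eqref{diag}, the coefficient of $x^{n-1}$ in
$A_0R_0$ is therefore $4n(N^2-n^2)r_n+\sum_{j<n}a_{n,j}r_j$, where $r_j=r_j(0)$
and the first term is absent for $n=N$. This coefficient is $0$ for $n<N$ and $c$
for $n=N$, so the assertion follows from \eqref{CN}.
\end{proof}

The first two values are $C_1=-\gamma_1$ and
$C_2=\frac18\gamma_1^2-\frac1{24}\gamma_1\alpha_2-\frac12\gamma_2$, in agreement
with \cite[Prop.~4.1]{MP}. If $f(x)=\alpha x^2$ and $g(x)=\gamma x$, only the
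entries $a_{n,n-1}$ can be nonzero, and the recursion yields
\[
C_N=\frac{(-1)^N}{8^{N-1}((N-1)!)^2}\prod_{k=0}^{N-1}
\left(\gamma-\frac{k(k+1)}6\,\alpha\right).
\]
This is the known formula for the Lam\'e equation (see \cite{Vol} and
\cite[Sect.~5]{MP}). For $\alpha=0$ it reduces to that of Levy and Keller for the
Mathieu equation.

\end{document}
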